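\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The zero-filter limit without monotonicity]
{Nonlocal traffic flow, Hamilton--Jacobi equations, and the zero-filter limit without monotonicity}
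\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a class of nonlocal and discrete evolution equations in any space dimension. It contains nonlocal traffic flow models, written in Lagrangian coordinates, and finite difference schemes for Hamilton--Jacobi equations. Convergence to the viscosity solution is usually proved through monotonicity. We show that von Neumann's linear stability condition, in its strict form, can take its place. If the initial gradient has small oscillation, we obtain (i) a Lipschitz estimate that is uniform in time and in the filter size $\alpha$, and (ii) convergence to the viscosity solution for all times, at the rate $\sqrt\alpha\log(1/\alpha)$. The Hamiltonian need not be convex. If it is strictly convex, the gradients converge as well, and large data are allowed as long as the shocks are weak. The proofs rest on a Harnack inequality for equations that have no maximum principle.
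\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the LWR model of traffic flow \cite{LW,Ri}, the density $\rho$ of cars obeys the conservation law
\begin{equation}\label{eq:LWR}
\pt\rho+\partial_x\bigl(\rho V(\rho)\bigr)=0,
\end{equation}
where the speed $V$ is a decreasing function. In nonlocal versions of this model, drivers react to a weighted average of the surrounding traffic. Given a kernel $\Phi$ of unit mass and a filter size $\alpha>0$, write $\overline g(x)=\int_\R\Phi(\zeta)g(x+\alpha\zeta)\,d\zeta$. Averaging along the road gives the Eulerian model
\begin{equation}\label{eq:Euler}
\pt\rho+\partial_x\bigl(\rho V(\overline\rho)\bigr)=0 .
\end{equation}
Averaging the spacing $y=1/\rho$ over the car label $z$ gives the Lagrangian model of Coclite, Karlsen and Risebro \cite{CKR},
\begin{equation}\label{eq:Lagr}
\pt y=\pz W(\overline y),\qquad W(y)=V(1/y).
\end{equation}
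The basic question about these equations is for which kernels the solutions approach the entropy solution of \eqref{eq:LWR} as $\alpha\to0$.

This zero-filter limit can fail \cite{CCS}. For \eqref{eq:Euler} it was established for exponential kernels in \cite{BS,CCDKP}, for convex kernels in \cite{CCMS}, and for strictly monotone kernels in \cite{CDH}. For \eqref{eq:Lagr} with a non-increasing look-ahead kernel, $\overline y$ converges at the rate $\sqrt\alpha$ \cite{CKR}. Recently Keimer and Pflug \cite{KP} passed to Hamilton--Jacobi equations and obtained weak convergence in the Eulerian setting for all monotone one-sided kernels.

All these results require a monotone kernel. To see why, let $x(z,t)$ be the position of car $z$, so that $y=\pz x$. For $\alpha=1$, equation \eqref{eq:Lagr} becomes
\begin{equation}\label{eq:Lagrx}
\pt x(z,t)=W\Bigl(-\int_{\R\setminus\{0\}}\Phi'(\zeta)\bigl(x(z+\zeta,t)-x(z,t)\bigr)\,d\zeta\Bigr),
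\end{equation}
and this preserves the order of solutions precisely when $\Phi'\le0$ away from the origin. The same restriction governs the approximation of the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\pt X=W(\nabla X),\qquad z\in\R^n,\ t>0 .
\end{equation}
The theorems of Crandall and Lions \cite{CL} and of Barles and Souganidis \cite{BaS} concern monotone approximations. Results beyond that class use limiters or filters \cite{LS,FO}, a convex Hamiltonian and a semiconcavity bound \cite{LT}, or a partial or local comparison principle \cite{Fi,BC}. Linear stability alone is known to give convergence while the limit is smooth \cite{St}.

In this paper we show that linear stability also gives convergence, and selects the viscosity solution, after shocks have formed. We study equations
\begin{equation}\label{eq:model}
\pt x(z,t)=\cF[x(z+\cdot,t)],\qquad z\in\R^n\ \text{ or }\ z\in\Z^n,
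\end{equation}
where $\cF$ is any smooth, exponentially localised functional that is unchanged when a constant is added to its argument. On the lattice, time may be discrete. The Hamiltonian $W(p)$ is the value of $\cF$ on the plane with slope $p$, and the filter size enters through
\begin{equation}\label{eq:scale}
x_\alpha(z,t)=\alpha\,x(z/\alpha,t/\alpha).
\end{equation}
Our only structural assumption is that, after linearisation at a plane, the Fourier mode $e^{i\xi\cdot z}$ decays at least at the rate $\kappa\min\{|\xi|^2,1\}$.

Suppose that the initial gradient lies within a small distance $\delta$ of a slope $\bar p$. The threshold for $\delta$ does not depend on $\alpha$, and no further regularity is required. We prove that the gradient stays within $C\delta$ of $\bar p$ for all times (Theorem \ref{thm:lip}), and that
\[
\sup_z|x_\alpha(z,t)-X(z,t)|\le C\delta\Bigl(\alpha+\sqrt{\alpha t}\,\log\bigl(2+t/\alpha\bigr)\Bigr),\qquad t\ge0,
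\]
where $X$ is the viscosity solution with the same data (Theorem \ref{thm:rate}). This is the Crandall--Lions rate up to the logarithm. It holds in every dimension and for every shape of $W$. It follows that any such equation, stable or not, converges for arbitrary Lipschitz data once enough diffusion of order $\alpha$ is added (Corollary \ref{cor:visc}). If $W$ is strictly convex or concave, the unfiltered gradient converges wherever $X$ is differentiable, and the data may be large provided the shocks are weak (Theorem \ref{thm:large}).

For both \eqref{eq:Euler} and \eqref{eq:Lagr}, the stability assumption reads
\begin{equation}\label{eq:sine}
\xi\int_\R\Phi(\zeta)\sin(\xi\zeta)\,d\zeta\ge\kappa_0\min\{\xi^2,1\},\qquad\xi\in\R,
\end{equation}
for some $\kappa_0>0$. It involves only the odd part of $\Phi$, and it allows kernels that are non-monotone, two-sided, or of variable sign.

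The hypotheses cannot simply be dropped. The Lipschitz estimate fails if one Fourier mode grows. We also give a model that is stable at every state, but whose zero-filter limit contains a strong shock violating the entropy condition. The Hamiltonian in that example is neither convex nor concave. We do not settle the case of strong shocks for convex Hamiltonians, nor whether the logarithm is needed.

The usual proof of convergence applies the maximum principle at a point where a test function touches the solution. We replace it by a Harnack inequality (Proposition \ref{prop:harnack}). The linearised equation has a Green's function of variable sign, but after a long time $s$ it is positive up to an error $e^{-bs}$. To use this on a non-negative function of size $e^{-L}$, one must go back a time of order $L$, and $L$ is unbounded. We show that the function then remains small on a region of size much larger than $L$. This freezes the coefficients of the equation for just as long as is needed.

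Several ingredients are classical. The bounds on the Green's function are of the type proved in \cite{Th,RS}, combined with Cram\'er's exponential tilting. Propagation of smallness with a loss in the exponent is modelled on the inequalities of Hamilton \cite{Ha} and Wang \cite{Wa}. The rigidity of a Lipschitz function along a segment of maximal slope is familiar from the Monge problem \cite{EG}. The doubling of variables is that of \cite{CL}.

Section \ref{sec:linear} states the assumptions and analyses the linearised model. Section \ref{sec:harnack} proves the Harnack inequality, and Section \ref{sec:lip} the Lipschitz estimate. Section \ref{sec:limit} treats the zero-filter limit. Section \ref{sec:traffic} returns to the traffic models, and Section \ref{sec:examples} contains examples.

\section{Analysis of the linearised model}\label{sec:linear}

We begin with the assumptions. Let $\G=\R^n$ or $\Z^n$, and let $d\zeta$ be Lebesgue or counting measure. Time runs over $\T=\R$. If $\G=\Z^n$ we also allow $\T=\Z$, in which case $\pt$ is the forward difference. We write $\Lip$ for the Lipschitz constant in $z\in\G$ with respect to the Euclidean norm.

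Let $\cP\subset\R^n$ be compact and convex. The functional $\cF$ is defined on the convex set
\[
\cK=\Bigl\{x:\G\to\R\;:\;x(z')-x(z)\le\max_{p\in\cP}p\cdot(z'-z)\ \text{ for all }z,z'\Bigr\}.
\]
Fix $\gamma>0$, and put $\sigma(\zeta)=e^{-2\gamma|\zeta|}$ and $d[g]=\sup_\zeta e^{-\gamma|\zeta|}|g(\zeta)-g(0)|$. We assume that there are real kernels $a[x]$ such that, for $x,\tilde x\in\cK$ and $g=x-\tilde x$,
\begin{equation}\label{eq:A}\tag{A}
\begin{gathered}
\cF[x]-\cF[\tilde x]=\int_0^1\!\!\int_\G a[\tilde x+\theta g](\zeta)\bigl(g(\zeta)-g(0)\bigr)\,d\zeta\,d\theta,\\
|a[x]|\le C_1\sigma,\qquad |a[x]-a[\tilde x]|\le C_0\,d[g]\,\sigma .
\end{gathered}
\end{equation}
Monotonicity would require $a[x]\ge0$. We assume nothing about the sign.

For $p\in\cP$, let $W(p)$ and $a_p$ be the values of $\cF$ and $a[\cdot]$ on the plane $\zeta\mapsto p\cdot\zeta$. Then $p\cdot z+W(p)t$ solves \eqref{eq:model}, and $\nabla W(p)=\int\zeta a_p\,d\zeta$. The linearised operator and its symbol are
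\[
A_pg(z)=\int_\G a_p(\zeta)\bigl(g(z+\zeta)-g(z)\bigr)\,d\zeta,\qquad
\widehat A_p(\xi)=\int_\G a_p(\zeta)(e^{i\xi\cdot\zeta}-1)\,d\zeta .
\]
The amplification factor is $\chi_p=\exp\widehat A_p$ if $\T=\R$, and $\chi_p=1+\widehat A_p$ if $\T=\Z$. The stability assumption is that, for some $\kappa>0$ and all $p\in\cP$,
\begin{equation}\label{eq:S}\tag{S}
|\chi_p(\xi)|\le\exp\bigl(-\kappa\min\{|\xi|^2,1\}\bigr),
\end{equation}
where $\xi\in\R^n$, or $\xi\in[-\pi,\pi]^n$ on the lattice. This condition persists, with $\kappa/2$, when the kernel is changed by a small amount in the norm $\int(1+|\zeta|^2)|a|\,d\zeta$. So if it holds at one slope, we may take for $\cP$ a small ball around that slope.

We assume \eqref{eq:A} and \eqref{eq:S} throughout. Unless we say otherwise, constants depend only on $n,\gamma,C_1,\kappa$, and not on $C_0$.

By \eqref{eq:A}, the right-hand side of \eqref{eq:model} depends on $x$ in a Lipschitz way in the supremum norm. Its Lipschitz constant in $z$ is at most $C\Lip(x-p\cdot z)$. Picard iteration therefore gives a unique solution, which continues as long as it stays in the interior of $\cK$. For $p\in\cP$ and $t\ge t'$,
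\begin{equation}\label{eq:basic}
\Lip(x(t)-p\cdot z)\le e^{C(t-t')}\Lip(x(t')-p\cdot z),\qquad |\pt x-W(p)|\le C\Lip(x-p\cdot z).
\end{equation}
Set
\[
\Sigma g(z)=g(z)+\int_\G\sigma(\zeta)g(z+\zeta)\,d\zeta,\qquad
d_px(z)=\sup_\zeta e^{-\gamma|\zeta|}|x(z+\zeta)-x(z)-p\cdot\zeta| .
\]
The difference $g=x-\tilde x$ of two solutions satisfies, for every $p\in\cP$,
\begin{equation}\label{eq:diff}
|\pt g-A_pg|\le CC_0\,(d_px+d_p\tilde x)\,\Sigma|g| .
\end{equation}

Now fix $p$, drop it from the notation, and put $c=\nabla W(p)$. The solution of $\pt f=Af$ is $f(z,t)=\int f(z+\zeta,0)\,\Gamma_t(d\zeta)$, where the signed measure $\Gamma_t$ has Fourier transform $\chi^t$. If $\G=\R^n$, it has the atom $e^{-ta_0}$ at the origin, where $a_0=\int a\,d\zeta$. By \eqref{eq:S} and the Riemann--Lebesgue lemma, $a_0\ge\kappa$. We write $\Gamma_t(\zeta)$ for the density of the rest of $\Gamma_t$, and on the lattice for the density of all of it.

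For small $\beta\in\R^n$ let $H(\beta)=\log\chi(-i\beta)$. Then $H(0)=0$, $\nabla H(0)=c$ and $D^2H(0)\ge2\kappa$. We modify $H$ outside a small ball so that $C^{-1}\le D^2H\le C$ on $\R^n$, and let $J$ be its Legendre transform. Thus $J(c)=0$, $\nabla J(c)=0$ and $C^{-1}\le D^2J\le C$. Put
\[
k_s(\zeta)=s^{-n/2}e^{-sJ(\zeta/s)} .
\]
The first lemma shows that $\Gamma_s$ is positive in a cone around the characteristic.

\begin{lemma}\label{lem:green}
There are $\beta_0,v_0,s_0>0$ with the following properties. For $|\beta|\le\beta_0$, the measure $\Gamma^\beta_t=e^{\beta\cdot\zeta-tH(\beta)}\Gamma_t$ has total variation at most $C$, and its atom and density are bounded by $C(1+t)^{-n/2}$. Moreover, $|\nabla J(v)|\le\beta_0$ for $|v-c|\le v_0$, and
\begin{equation}\label{eq:cone}
C^{-1}k_s(\zeta)\le\Gamma_s(\zeta)\le Ck_s(\zeta)\qquad\text{if $s\ge s_0$ and $|\zeta-cs|\le v_0s$.}
\end{equation}
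\end{lemma}

\begin{proof}
Consider first $\beta=0$. On the lattice, Fourier inversion and \eqref{eq:S} give
\begin{equation}\label{eq:inv}
\Gamma_t(\zeta)=(2\pi)^{-n}\int_{|\xi|\le1}e^{-i\xi\cdot\zeta}\chi(\xi)^t\,d\xi+O(e^{-\kappa t/2}).
\end{equation}
On $\R^n$, write $\widehat A=\widehat a-a_0$. The function $\Gamma_t(\zeta)-te^{-ta_0}a(\zeta)$ has the transform $e^{-ta_0}(e^{t\widehat a}-1-t\widehat a)$. For $|\xi|\ge1$ this is bounded by $t^2e^{-\kappa t}|\widehat a|^2$, and $\widehat a\in L^2$. Hence \eqref{eq:inv} holds here too. By \eqref{eq:S} and Taylor's formula,
\begin{equation}\label{eq:llt}
|\Gamma_t(\zeta)|\le C(1+t)^{-n/2},\qquad t^{n/2}\Gamma_t(ct)=\det\bigl(2\pi D^2H(0)\bigr)^{-1/2}+O(t^{-1/2}),
\end{equation}
the latter for $t\ge1$ with $ct\in\G$.

The measure $\Gamma_t^\beta$ is the Green's function of the kernel $ae^{\beta\cdot\zeta}$, or of $ae^{\beta\cdot\zeta-H(\beta)}$ if $\T=\Z$. For $|\beta|\le2\beta_0$ this kernel satisfies \eqref{eq:S} with $\kappa/2$, and its drift is $\nabla H(\beta)$. So \eqref{eq:llt} applies to it. The choice $\beta=\nabla J(\zeta/s)$ gives \eqref{eq:cone}. Tilting once more, by a vector of length $\beta_0(1+t)^{-1/2}$, we get
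\[
|\Gamma^\beta_t(\zeta)|\le C(1+t)^{-n/2}\exp\bigl(-\beta_0|\zeta-t\nabla H(\beta)|/\sqrt{1+t}\bigr),
\]
which bounds the total variation.
\end{proof}

For a point $P=(z,t)$ we write $|P|=|z|+|t|$ and $\br P=1+|P|$. Define
\begin{align*}
K_sf(P)&=\int_{|\zeta-cs|\le v_0s}k_s(\zeta)f(z+\zeta,t-s)\,d\zeta,\\
M_\lambda f(P)&=\sup\bigl\{e^{-\lambda|P-P'|}|f(P')|\;:\;P'=(z',t')\in\G\times\T,\ t'\le t\bigr\}.
\end{align*}
Functions are extended by zero to earlier times. The next lemma says that positivity over a time $s$ survives any perturbation of size $\eps_0/s$.

\begin{lemma}\label{lem:mv}
There are $\eps_0,b>0$ and $\lambda_0\in(0,\gamma)$ such that the following holds. Let $s\in\T$, $s\ge s_0$, and let $f$ and $w\ge0$ have polynomial growth and satisfy
\[
|\pt f-Af|\le\frac{\eps_0}{s}\,\Sigma|f|+w\qquad\text{on }\G\times[t-s,t).
\]
Then at time $t$, with $\cE=C(e^{-bs}M_{\lambda_0}f+e^{Cs}M_{\lambda_0}w)$,
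\begin{equation}\label{eq:mv}
f\ge C^{-1}K_sf^+-CK_sf^--\cE,\qquad |f|\le CK_s|f|+\cE .
\end{equation}
\end{lemma}

\begin{proof}
We can write $\pt f=Af+Bf+\tilde w$, where $|\tilde w|\le w$ and $B\varphi=\theta(z,t)\Sigma(\varphi\operatorname{sign}f)$ with $|\theta|\le\eps_0/s$. We regard $B$ as a given linear operator. By Gronwall's inequality, $\tilde w$ contributes at most $Ce^{Cs}M_{\lambda_0}w$ to $f(z,t)$. The remaining part is $\int f(z+\zeta,t-s)\,G(d\zeta)$, where $G$ is the Green's function of $\pt-A-B$ at $(z,t)$.

Expand $G$ by iterating Duhamel's formula, and multiply by $e^{\beta\cdot\zeta-sH(\beta)}$ with $|\beta|\le\beta_0$. The term with $j$ factors $B$ is an integral, or a sum, over a simplex of volume at most $s^j/j!$. Its integrand is dominated by
\[
(C\eps_0/s)^j\,|\Gamma^\beta_{t_0}|*\dots*|\Gamma^\beta_{t_j}|*\bigl(\delta_0+e^{\beta\cdot\zeta}\sigma\bigr)^{*j},
\]
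where $1+t_i\ge s/(j+1)$ for at least one $i$. For that factor we use the bound $C(1+t_i)^{-n/2}$ on the atom and the density. Every other factor has bounded mass and bounded density. Summing over $j\ge1$, we obtain
\begin{equation}\label{eq:dyson}
|G(\zeta)-\Gamma_s(\zeta)|\le C\eps_0\,s^{-n/2}e^{sH(\beta)-\beta\cdot\zeta}.
\end{equation}
If $\G=\R^n$, the same expansion bounds the atom of $G$ by $Ce^{-\kappa s}$.

In the cone $|\zeta-cs|\le v_0s$, take $\beta=\nabla J(\zeta/s)$. For small $\eps_0$, \eqref{eq:cone} and \eqref{eq:dyson} give $C^{-1}k_s\le G\le Ck_s$ there. Outside the cone, take $\beta$ of small fixed length in the direction of $\zeta-cs$. This gives $|G(\zeta)|\le Ce^{-|\zeta-cs|/C}$. For small $\lambda_0$, that region and the atom contribute at most $Ce^{-bs}M_{\lambda_0}f$.
\end{proof}

\section{A Harnack inequality}\label{sec:harnack}

The following proposition is our substitute for the maximum principle. If $f$ is almost non-negative in the past and almost zero at one point, then it is almost zero nearby. Condition (iii) says that the coefficients freeze on regions where $f$ is small.

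\begin{proposition}\label{prop:harnack}
There are $\eps,b_1>0$ and $\lambda\in(0,\lambda_0/2]$ such that the following holds. Let $N\ge1$ and $0<\mu\le1/2$. Suppose that on $\G\times[-N,0]$
\begin{itemize}
\item[(i)] $|\pt f-Af|\le q\,\Sigma|f|$ for $t<0$, where $q$ is a function with $0\le q\le\eps$;
\item[(ii)] $|f(P)|\le\eps\br P$, \ $f(P)\ge-\mu\br P^2$, \ and \ $f(0)\le\mu$;
\item[(iii)] whenever $1\le r\le\log^2\mu$ and $|f|\le r^{-2}$ on $\{|P|\le4r\}$, we have $q\le\eps/r$ on $\{|P|\le r\}$.
\end{itemize}
Then
\begin{equation}\label{eq:harnack}
|f(P)|\le C\bigl(\mu\log^2\mu+e^{-b_1N}\bigr)e^{\lambda|P|}\qquad\text{on }\G\times[-N,0].
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda\le\lambda_0/2$ so small that the derivative of $J$ along rays from $c$ is at least $\lambda$ where $|v-c|\ge v_0$. Let $T$ be a large integer and $\eta=T^{-1/2}\le\lambda/2$. Constants that depend on $T$ are written $C_T$. We choose $T$ first and $\eps$ afterwards. Set
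\[
\mu_1=\mu+e^{-\eta N/2},\qquad\phi(P)=\mu_1e^{\eta|P|},\qquad E=M_\lambda(|f|+\phi),\qquad m=E(0).
\]
We will prove \eqref{eq:harnack} with $b_1=\eta/2$. We may assume that $\mu_1$ is smaller than any given constant depending on $T$, since otherwise \eqref{eq:harnack} follows from (ii).

The function $E$ is defined for all $z\in\R^n$ and all $t\le0$ in $\T$. It is the smallest majorant of $|f|+\phi$ such that
\begin{equation}\label{eq:env}
E(P')\le e^{\lambda|P-P'|}E(P)\qquad\text{whenever }t'\le t .
\end{equation}
By (ii), $E\le(C_T\eps+\mu_1)e^{\eta|P|}\le e^{\eta|P|}$. In particular $m$ is as small as we wish. In view of \eqref{eq:env}, it suffices to show that $m\le C(\mu_1+\mu\log^2\mu)$.

\smallskip
\emph{Step 1: a variational formula for $E$.} Define
\[
\cS E(z,t)=\sup_{\zeta\in\R^n}e^{-TJ(\zeta/T)}E(z+\zeta,t-T).
\]
This function is finite and also satisfies \eqref{eq:env}. We claim that
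\begin{equation}\label{eq:SE}
e^{-C\eta T}\cS E\le E\le e^{C\eta T}\cS E .
\end{equation}
Since $\eta T=\sqrt T$, the factor $e^{C\eta T}$ absorbs constants and powers of $T$.

Put $\theta=Ce^{-bT}$. For $z\in\G$ and $t\le0$ we have
\begin{equation}\label{eq:two}
|f|\le CK_T|f|+\theta E+\phi,\qquad K_{2T}|f|\le e^{C\eta T}E .
\end{equation}
For $t\ge-N+2T$, this follows from Lemma \ref{lem:mv}, provided $2T\eps\le\eps_0$, and from $f^-\le CT\phi$. For $t<-N+2T$ we have $\phi\ge e^{-\eta T}e^{\eta|P|/2}$, so that $|f|+K_{2T}|f|\le C_T\eps\br P\le\phi$.

Clearly $K_T|f|\le CT^{n/2}\cS E$ and $\phi\le e^{C\eta T}\cS E$. Hence $|f|+\phi\le e^{C\eta T}\cS E+\theta E$. The right-hand side satisfies \eqref{eq:env}, so it also bounds $E$. As $\theta$ is small, we obtain the upper bound in \eqref{eq:SE}.

Next let $z,\zeta\in\G$ with $|\zeta-cT|\le v_0T$. By the convexity of $J$,
\[
e^{-TJ(\zeta/T)}K_T|f|(z+\zeta,t-T)\le2^{n/2}K_{2T}|f|(z,t).
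\]
Using both parts of \eqref{eq:two}, we find
\[
e^{-TJ(\zeta/T)}(|f|+\phi)(z+\zeta,t-T)\le e^{C\eta T}E(z,t)+\theta\,\cS E(z,t).
\]
As before, we may replace $|f|+\phi$ by $E$ on the left and allow every $z\in\R^n$. By \eqref{eq:env} and the choice of $\lambda$, the supremum defining $\cS E$ is attained in the ball $|\zeta-cT|\le v_0T$. Restricting it to the points of $\G$ in this ball changes it by a bounded factor. Thus $\cS E\le Ce^{C\eta T}E+C\theta\,\cS E$, and \eqref{eq:SE} follows for large $T$.

\smallskip
\emph{Step 2: propagation of smallness.} We show that
\begin{equation}\label{eq:small}
E(P)\le C_T\,m^{1/3}e^{C\sqrt\eta\,|P|}.
\end{equation}
Let $U=-\log E$, so that $U\ge-\eta|P|$. Iterating \eqref{eq:SE} and using the convexity of $J$, we get for every positive multiple $s$ of $T$
\begin{equation}\label{eq:hopf}
\Bigl|U(z,t)-\min_{\zeta\in\R^n}\bigl\{U(z+\zeta,t-s)+sJ(\zeta/s)\bigr\}\Bigr|\le C\eta s .
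\end{equation}
By \eqref{eq:env}, it suffices to consider $P=(z,t)$ with $t$ a multiple of $T$. Let $\zeta$ be a minimiser in \eqref{eq:hopf}, and write $U_*=U(z+\zeta,t-s)$ and $j=sJ(\zeta/s)$. Since $j\ge|\zeta-cs|^2/(Cs)$,
\[
-2U_*\le2\eta(|P|+|\zeta|+s)\le j+C\eta(|P|+s).
\]
Now apply \eqref{eq:hopf} along the path from the origin through $(c|t|,t)$ to $(z+\zeta,t-s)$. Using $J(v+v')\le2J(v)+C|v'|^2$, we obtain
\begin{align*}
U(0)&\le U_*+2j+C|P|^2/s+C\eta(|P|+s)\\
&\le3(U_*+j)+C|P|^2/s+C\eta(|P|+s)\\
&\le3U(P)+C|P|^2/s+C\eta(|P|+s).
\end{align*}
Choosing $s$ between $|P|/\sqrt\eta$ and $|P|/\sqrt\eta+T$ gives \eqref{eq:small}.

\smallskip
\emph{Step 3: one long time step.} Let $L=\log(1/m)$. Since $m\ge\mu_1$, we have $L\le\log(1/\mu)$ and $L\le\eta N/2$. Choose $P=(z,t)$, with $z\in\G$, such that
\begin{equation}\label{eq:P}
|f(P)|+\phi(P)\ge\tfrac12me^{\lambda|P|}.
\end{equation}
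The left-hand side is at most $e^{\eta|P|}$, so $|P|\le4L/\lambda$. Fix $0<v_1\le\min\{v_0,1\}$ such that $(1+|c|)|\nabla J(v)|\le\lambda$ for $|v-c|\le v_1$. Put
\[
s=\lceil B_1L\rceil,\qquad s'=s-|t|,\qquad r=B_2s,
\]
where $B_1$ and $B_2$ are large and independent of $T$. In particular we require $(1+|c|)|P|\le v_1s/2$, so that $s'\ge s/2$.

For $T$ large and $m$ small we have $s\le N$ and $r\le\log^2\mu$, and \eqref{eq:small} gives $|f|\le m^{1/4}\le r^{-2}$ within distance $4r$ of the origin. By (iii), $q\le\eps/r\le\eps_0/s$ within distance $r$. We can therefore apply Lemma \ref{lem:mv} at the origin with step $s$, and at $P$ with step $s'$. We take $w=\eps\Sigma|f|$ at distance greater than $r$ from the origin, and $w=0$ elsewhere. In both cases
\[
\cE\le Ce^{-bs/2+\eta|P|}+Ce^{Cs-\lambda_0r/4}\le Cm^2
\]
if $B_1,B_2$ are large. Together with (ii) this yields
\begin{equation}\label{eq:long}
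K_s|f|(0)\le C(\mu s^2+m^2),\qquad |f(P)|\le CK_{s'}|f|(P)+Cm^2 .
\end{equation}

Both averages integrate $|f(\zeta,-s)|$, against $k_s(\zeta)$ and $k_{s'}(\zeta-z)$ respectively. If $|\zeta-cs|\le v_1s$, the convexity of $J$ and the choice of $v_1$ give
\[
s'J\Bigl(\frac{\zeta-z}{s'}\Bigr)\ge sJ\Bigl(\frac{\zeta-z+c|t|}{s}\Bigr)\ge sJ\Bigl(\frac\zeta s\Bigr)-\lambda|P| ,
\]
so that $k_{s'}(\zeta-z)\le2^{n/2}e^{\lambda|P|}k_s(\zeta)$. For the other $\zeta$ we have $|\zeta-z-cs'|\ge v_1s/2$. They contribute at most $Ce^{-s/C}\le Cm^2$ if $B_1$ is large. Hence \eqref{eq:long} implies $|f(P)|\le Ce^{\lambda|P|}(\mu L^2+m^2)$. Inserting this in \eqref{eq:P}, we get $m\le C(\mu_1+\mu L^2+m^2)$. As $m$ is small, the proof is complete.
\end{proof}

\section{A Lipschitz estimate independent of the filter size}\label{sec:lip}

We will apply the Harnack inequality to the difference between a solution and a translate of it. In several dimensions, one directional derivative does not control the coefficients in \eqref{eq:diff}, so condition (iii) is not automatic. The next lemma shows that it does hold for a translation along a chord of maximal slope. For $h\neq0$ write $h_-=\min\{|h|,1\}$ and $h_+=\max\{|h|,1\}$.

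\begin{lemma}\label{lem:chord}
There are $\delta_1,\eps_1>0$ such that the following holds. Let $C_0\delta\le\delta_1$, and let the closed ball $B(p,\delta)$ lie in $\cP$. Let $x$ solve \eqref{eq:model} on $[-N,0]$, and suppose that $u=x-p\cdot z-W(p)t$ satisfies $\Lip u\le\delta$. Assume that for some $h\in\G\setminus\{0\}$, $R\in[0,\delta]$ and $\mu\in(0,1/2]$,
\begin{equation}\label{eq:chord}
\begin{aligned}
u(h,0)-u(0,0)&\ge(R-\mu\delta/h_+)|h|,\\
u(z+h',t)-u(z,t)&\le(R+\mu\delta\br P/h_+)|h'|,
\end{aligned}
\end{equation}
for all $P=(z,t)$ and all $|h'|\le|h|+2\log^2\mu$. Put $p'=p+Rh/|h|$ and
\[
g(z,t)=R|h|-u(z+h,t)+u(z,t),\qquad f=\frac{\eps_1g}{\delta h_-}.
\]
Then $f$ satisfies the hypotheses of Proposition \ref{prop:harnack} with $A=A_{p'}$. Moreover, for $r$ as in \textup{(iii)}, $|P|\le r$ and all $\zeta\in\G$,
\begin{equation}\label{eq:rigid}
|x(z+\zeta,t)-x(z,t)-p'\cdot\zeta|\le C\delta(1+|\zeta|^2)/r .
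\end{equation}
\end{lemma}

\begin{proof}
If $|h|\le1$, then $|g|\le2\delta h_-$. If $|h|>1$, then $|g(0)|\le\delta$, and $g$ is $C\delta$-Lipschitz in $(z,t)$ by \eqref{eq:basic}. With \eqref{eq:chord}, this gives (ii) for a small fixed $\eps_1$. Next, $g=x-\tilde x$, where $\tilde x=x(\cdot+h,\cdot)-p'\cdot h$ is a solution. By \eqref{eq:diff}, (i) holds with $q=CC_0(d_{p'}x+d_{p'}\tilde x)\le C\delta_1$.

Let $1\le r\le\log^2\mu$, and suppose that $|f|\le r^{-2}$ on $\{|P|\le4r\}$. Fix a time $t\ge-r$ and omit it from the notation. Let $j=\lceil r/|h|\rceil$, so that $(j-1)|h|<r\le j|h|$ and $jh_-\le2r$. For $|z|\le2r$,
\[
u(z+jh)-u(z)=jR|h|-\sum_{i=0}^{j-1}g(z+ih)\ge jR|h|-C\delta/r .
\]
For $|\zeta|\le r$, \eqref{eq:chord} and $\mu r^3\le C$ give
\[
u(z+jh)-u(z+\zeta)\le R|jh-\zeta|+C\mu\delta r^2\le jR|h|-R\frac{h\cdot\zeta}{|h|}+\frac{R|\zeta|^2}{2r}+\frac{C\delta}{r}.
\]
Subtracting, we find
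\[
x(z+\zeta)-x(z)-p'\cdot\zeta\ge-C\delta(1+|\zeta|^2)/r .
\]
For $|z|\le r$ we may also use this with $(z+\zeta,-\zeta)$ in place of $(z,\zeta)$. This proves \eqref{eq:rigid} for $|\zeta|\le r$. For $|\zeta|>r$ it follows from $\Lip u\le\delta$. The same estimate holds for $\tilde x=x-g$. Hence $q\le C\delta_1/r$ on $\{|P|\le r\}$, and (iii) follows for small $\delta_1$.
\end{proof}

We can now prove the first main result. Its statement is invariant under the scaling \eqref{eq:scale}, so it holds for $x_\alpha$ with the same constants.

\begin{theorem}\label{thm:lip}
Assume \eqref{eq:A} and \eqref{eq:S}. There are $\delta_*>0$ and $C_*\ge3$, depending only on $n,\gamma,C_1,\kappa$, such that the following holds. If
\begin{equation}\label{eq:data}
\Lip\bigl(x(\cdot,0)-\bar p\cdot z\bigr)\le\delta,\qquad C_0\delta\le\delta_*,\qquad B(\bar p,C_*\delta)\subset\cP,
\end{equation}
then the solution of \eqref{eq:model} exists for all $t\ge0$, and
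\[
\Lip\bigl(x(\cdot,t)-\bar p\cdot z\bigr)\le C_*\delta .
\]
\end{theorem}

\begin{proof}
Let $u=x-\bar p\cdot z-W(\bar p)t$ and $R(t)=\sup_{0\le t'\le t}\Lip u(\cdot,t')$. Let $t\ge2$, and suppose that $R=R(t)$ satisfies $C_0R\le\delta_1$ and $B(\bar p,R)\subset\cP$. We claim that
\begin{equation}\label{eq:incr}
R(t)-R(t-1)\le Ce^{-b_1t}R(t).
\end{equation}
We may assume that $R>R(t-1)$. For small $\epsilon>0$ there are $t_0\in(t-1,t]$, $z_0$ and $h\ne0$ with
\[
u(z_0+h,t_0)-u(z_0,t_0)\ge(R-\epsilon)|h| .
\]
By \eqref{eq:basic}, the left-hand side is at most $R(t-1)|h|+CR$. So $h$ stays bounded as $\epsilon\to0$. Move $(z_0,t_0)$ to the origin. Lemma \ref{lem:chord} then applies with $p=\bar p$, $\delta=R$, $N=t_0$ and $\mu=\epsilon h_+/R$, and $\mu$ tends to zero with $\epsilon$. Proposition \ref{prop:harnack} gives
\[
\bigl(R-R(t-1)\bigr)|h|\le g(0,-1)\le CRh_-\bigl(\mu\log^2\mu+e^{-b_1t_0}\bigr).
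\]
Letting $\epsilon\to0$ proves \eqref{eq:incr}.

Fix an integer $t_1\ge2$ such that the factor $Ce^{-b_1t}$ in \eqref{eq:incr} is at most $1/2$ for $t\ge t_1$. We use \eqref{eq:basic} up to time $t_1$, and \eqref{eq:incr} afterwards. Since $\prod_{j\ge t_1}(1-Ce^{-b_1j})>0$, we get $R(j)\le C'\delta$ at all integer times for which the above smallness conditions hold. By \eqref{eq:basic}, the solution then continues up to time $j+1$, with $R(j+1)\le e^CC'\delta$. The theorem follows by induction, with $C_*=3e^CC'$ and $\delta_*=\delta_1/C_*$.
\end{proof}

\begin{remark}\label{rem:nec}
Apart from borderline cases, \eqref{eq:S} is necessary for this estimate. Suppose that $|\chi_{\bar p}(\xi)|>1$ for some real $\xi$. By \eqref{eq:diff}, the solutions with data $\bar p\cdot z+\delta\cos(\xi\cdot z)$ and $\bar p\cdot z+\delta\sin(\xi\cdot z)$ follow the linearised equation up to $O(\delta^2)$ on bounded time intervals. Letting $\delta\to0$ and then $t\to\infty$, we see that no constant $C_*$ can work.
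\end{remark}

\section{Zero-filter limit}\label{sec:limit}

We now compare $x_\alpha$, which is defined on $\alpha\G\times\alpha\T$, with the viscosity solution of \eqref{eq:HJ}. We recall the standard facts \cite{CL83}. For Lipschitz data there is a unique Lipschitz viscosity solution $X$, and $\Lip(X-\bar p\cdot z)$ does not increase in time. The difference of two solutions at $(z,t)$ is bounded by the supremum of their initial difference over the ball $B(z,t\sup|\nabla W|)$.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:A} and \eqref{eq:S}, and decrease $\delta_*$ if necessary. Let $x_\alpha(\cdot,0)$ satisfy \eqref{eq:data}. Let $X$ be the viscosity solution of \eqref{eq:HJ} with data $X_0$, where $\Lip(X_0-\bar p\cdot z)\le\delta$. Then for all $\alpha>0$ and $t\ge0$,
\[
\sup_z|x_\alpha(z,t)-X(z,t)|\le\sup_z|x_\alpha(z,0)-X_0(z)|+C\delta\Bigl(\alpha+\sqrt{\alpha t}\,\log\bigl(2+t/\alpha\bigr)\Bigr).
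\]
\end{theorem}

\begin{proof}
By scaling we may take $\alpha=1$. Let $e_0<\infty$ be the initial error. Let $u$ and $U$ be obtained from $x$ and $X$ by subtracting $\bar p\cdot z+W(\bar p)t$. By Theorem \ref{thm:lip} and \eqref{eq:basic}, both are $C\delta$-Lipschitz in $(z,t)$. Fix a final time $T$, and put
\[
\ell=\ell_0+\sqrt T\log(2+T),\qquad\nu=C_2\,\delta\,\ell^{-1}\log^2\ell .
\]
Here $C_2$ is a large constant, and $\ell_0$ is so large that $\nu\le\delta$. For small $\epsilon>0$, the function
\[
\Psi=u(z,t)-U(z',t')-\frac{\delta}{2\ell}\bigl(|z-z'|^2+|t-t'|^2\bigr)-\nu t'-\epsilon\sqrt{1+|z'|^2}
\]
attains its maximum over $z\in\G$, $z'\in\R^n$, $t\in[0,T]\cap\T$ and $t'\in[0,T]$. At the maximum point, the Lipschitz bounds on $U$ give $|z-z'|\le2\ell$ and $|t-t'|\le C\ell$.

Suppose that $t'>0$ and $t\ge\ell$. Put
\[
p=\bar p+\delta(z-z')/\ell,\qquad\omega=W(\bar p)+\delta(t-t')/\ell .
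\]
Since $X$ is a supersolution, $\omega-W(p)\ge\nu-C\epsilon\ge\nu/2$. For $-t\le s\le0$, define
\[
g(\zeta,s)=x(z,t)+p\cdot\zeta+W(p)s-x(z+\zeta,t+s).
\]
This is the difference of two solutions, and $g(0)=0$. By maximality,
\begin{equation}\label{eq:touch}
g(\zeta,s)\ge\frac\nu2|s|-\frac{\delta}{2\ell}\bigl(|\zeta|^2+s^2\bigr).
\end{equation}
For a small constant $\eps_2$, the function $f=\eps_2g/\delta$ satisfies (ii) of Proposition \ref{prop:harnack} with $\mu=1/\ell$. By \eqref{eq:diff}, it satisfies (i) with $A=A_p$ and $q=CC_0\,d_px\le C\delta_*$. If $|f|\le r^{-2}$ on $\{|P|\le4r\}$, then $d_px\le C\delta/r$ on $\{|P|\le r\}$, because $\Lip g\le C\delta$. So (iii) holds for small $\delta_*$. As $N=t\ge\ell$, we obtain
\[
g(0,-1)\le C\delta\,\ell^{-1}\log^2\ell .
\]
This contradicts \eqref{eq:touch} if $C_2$ is large.

Hence $t$ and $t'$ are both at most $C\ell$, and $\max\Psi\le e_0+C\delta\ell$. Letting $\epsilon\to0$, we get $x-X\le e_0+C\delta\ell+\nu T$ at time $T$. This is the asserted upper bound. The lower bound follows in the same way, with the signs of $u$, $U$ and $g$ reversed.
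\end{proof}

The smallness condition involves only the product $C_0\delta$. This leads to a result for arbitrary data, in which $\cF$ need not be stable.

\begin{corollary}\label{cor:visc}
Let $\T=\R$, and let $\cF$ satisfy \eqref{eq:A} for every ball $\cP$, with a fixed $\gamma$. Let $\mathcal Lg(z)=\int l(\zeta)(g(z+\zeta)-g(z))\,d\zeta$, where $l$ is even, bounded by a multiple of $\sigma$, and satisfies \eqref{eq:S}. For every $M>0$ there is $K_0\ge1$ such that, if $K\ge K_0$ and $\Lip X_0\le M$, the solutions of
\[
\pt x=\cF[x(z+\cdot,t)]+K\mathcal Lx,\qquad x_\alpha(\cdot,0)=X_0,
\]
satisfy $\Lip x_\alpha\le CM$ and $|x_\alpha-X|\le CM\bigl(\alpha+\sqrt{K\alpha t}\,\log(2+Kt/\alpha)\bigr)$.
\end{corollary}

\begin{proof}
The operator $\mathcal L$ vanishes on planes. In the time variable $Kt$, the equation has the kernels $l+a[x]/K$. For large $K$ it satisfies \eqref{eq:A} and \eqref{eq:S} on $B(0,C_*M)$, with $C_1$ and $\kappa$ determined by $l$, and with $C_0=O(1/K)$. Apply Theorems \ref{thm:lip} and \ref{thm:rate} with $\delta=M$.
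\end{proof}

For the rest of this section we assume that $W$ is strictly convex or strictly concave on $\cP$, and constants may depend on the whole model. The next lemma shows that a solution that is flat on a large scale cannot oscillate on any smaller scale.

\begin{lemma}\label{lem:flat}
Let $C_0\delta\le\delta_1$ and $0<\theta\le\delta$. There are $\vartheta>0$ and $N_0$ such that the following holds for $N\ge N_0$. Let $B(p,\delta)\subset\cP$, let $x$ solve \eqref{eq:model} on $[-N,0]$, and suppose that $u=x-p\cdot z-W(p)t$ satisfies
\[
\Lip u\le\delta,\qquad|u(P)-u(0)|\le\vartheta N\quad\text{for }|P|\le N .
\]
Then $u(h,0)-u(0,0)\le\theta|h|$ for all $|h|\le N/2$.
\end{lemma}

\begin{proof}
Suppose not. Let $Q(P,h)=(u(z+h,t)-u(z,t))/|h|$ and
\[
\psi(P)=\pm\frac{\Lambda}{N}\bigl(u(P)-u(0)\bigr)+\frac{64\delta}{N^2}\bigl(|z|^2+t^2\bigr),
\]
with the plus sign if $W$ is concave. The constant $\Lambda$ will depend on $\theta$ and $\delta$, and we require $\Lambda\vartheta\le\theta/2$. The supremum of $Q-\psi$ over $|P|\le N/2$ and $0<|h|\le N/2$ exceeds $\theta$. Choose $(P_*,h)$ at which $Q-\psi$ exceeds $\theta$ and is within $N^{-2}$ of the supremum. With $R=Q(P_*,h)$, we then have
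\[
R\ge\theta/2,\qquad|P_*|\le N/4,\qquad|h|\le4\vartheta N/\theta .
\]

Move $P_*$ to the origin. On $\{|P|\le N/4\}$ the function $\psi$ is $C_\theta/N$-Lipschitz. Hence \eqref{eq:chord} holds with $\mu=C_\theta h_+/N$. (For $|P|>N/4$ it follows from $\Lip u\le\delta$.) We have $\mu\ge1/N$, and $\mu\to0$ as $\vartheta\to0$ and $N\to\infty$. Let $f$ and $p'$ be as in Lemma \ref{lem:chord}, and put $L=\log(1/\mu)$. By Proposition \ref{prop:harnack},
\[
|f(P)|\le C\mu L^2e^{\lambda|P|}.
\]
So the premise of (iii) holds for $r=L/(8\lambda)$, and \eqref{eq:rigid} is available. Apply Lemma \ref{lem:mv} at the origin with $s=\lceil\sqrt L\rceil$, taking $w=\eps\Sigma|f|$ for $|P|>r$ and $w=0$ otherwise. The error is $\cE\le C\mu L^2(e^{-bs}+e^{Cs-\lambda r})=o(\mu)$. Since $f(0)=0$,
\begin{equation}\label{eq:contra}
K_sf^+(0)\le CK_sf^-(0)+o(\mu).
\end{equation}

Let $c=\nabla W(p')$ and $|\zeta-cs|\le v_0s$. By \eqref{eq:rigid} and \eqref{eq:A}, $|\pt x-W(p')|\le C/r$ on $\{|P|\le r\}$. As $s^2\le Cr$,
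\begin{align*}
u(0)-u(\zeta,-s)&=\bigl(W(p')-W(p)\bigr)s-(p'-p)\cdot\zeta+O(1)\\
&=\bigl[W(p')-W(p)-c\cdot(p'-p)\bigr]s+O(1+|\zeta-cs|).
\end{align*}
Since $|p'-p|=R\ge\theta/2$, the bracket has the sign chosen in $\psi$, and it is bounded away from zero in terms of $\theta$. The quadratic part of $N\psi$ changes by at most $Cs$ between the two points. We can therefore fix $\Lambda$ so that
\[
N\bigl(\psi(0)-\psi(\zeta,-s)\bigr)\ge s-C_\theta(1+|\zeta-cs|).
\]
By the choice of $(P_*,h)$, we have $R-Q(P,h)\ge\psi(0)-\psi(P)-N^{-2}$. Consequently
\[
f(\zeta,-s)\ge C_\theta^{-1}\mu\bigl(s-C_\theta(1+|\zeta-cs|)\bigr).
\]
Thus $K_sf^+(0)\ge\mu s/C_\theta$ and $K_sf^-(0)\le C_\theta\mu\sqrt s$. For small $\mu$ this contradicts \eqref{eq:contra}.
\end{proof}

This lemma lets us restart the argument without accumulating the constant $C_*$. The gradient of the limit may then have large oscillation, provided its jumps are small.

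\begin{theorem}\label{thm:large}
Assume \eqref{eq:A} and \eqref{eq:S}, and let $W$ be strictly convex or strictly concave. Let $\cP'$ be a compact convex subset of the interior of $\cP$. There is $\delta_2>0$, depending only on the model and $\cP'$, with the following property. Let $X$ be a viscosity solution of \eqref{eq:HJ} on $[0,T]$ with $\nabla X\in\cP'$, and suppose that for some $r_0>0$
\begin{equation}\label{eq:weak}
|\nabla X(P)-\nabla X(P')|\le\delta_2\qquad\text{for a.e. $P,P'$ with }|P-P'|\le r_0 .
\end{equation}
Let $x_\alpha(\cdot,0)=X(\cdot,0)$. Then, for small $\alpha$, the solution $x_\alpha$ exists on $[0,T]$ and
\[
|x_\alpha-X|\le C_{T,r_0}\sqrt\alpha\,\log(1/\alpha).
\]
Moreover, if $X$ is differentiable at $P=(z,t)$ with $0<t<T$, then
\begin{equation}\label{eq:grad}
\frac{x_\alpha(z_\alpha+h_\alpha,t_\alpha)-x_\alpha(z_\alpha,t_\alpha)-\nabla X(P)\cdot h_\alpha}{|h_\alpha|}\longrightarrow0
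\end{equation}
whenever $(z_\alpha,t_\alpha)\to P$ and $h_\alpha\to0$ as $\alpha\to0$.
\end{theorem}

\begin{proof}
We first note that the equation is almost local. For $z_0\in\R^n$ let
\[
[g]=\sup_{z\in\G,\ 0<|h|\le1}e^{-\gamma|z-z_0|/2}\,\frac{|g(z+h)-g(z)|}{|h|}.
\]
Let $x,\tilde x$ be solutions with values in $\cK$, and let $g=x-\tilde x$. Apply \eqref{eq:A} to each of them and its translate by $h$, and subtract. This gives $[\pt g]\le C[g]$, so that
\begin{equation}\label{eq:local}
[g(t)]\le e^{Ct}[g(0)],\qquad|\pt g(z,t)|\le Ce^{\gamma|z-z_0|/2}[g(t)].
\end{equation}

Fix a small $\delta$ such that Theorem \ref{thm:rate} applies with $\delta$, and Lemma \ref{lem:flat} with $2C_*\delta$, at every slope in $\cP'$. We will take $\delta_2$ much smaller than $\delta$. Let $r_1=r_0/8$, and let $p(z_0,t)\in\cP'$ be the mean of $\nabla X(\cdot,t)$ over $B(z_0,r_1)$. Consider the statement
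\begin{equation}\label{eq:ind}
\Lip\bigl(x_\alpha(\cdot,t)-p(z_0,t)\cdot z\bigr)\le\delta\quad\text{on }B(z_0,r_1),\ \text{ for every }z_0 .
\end{equation}
By \eqref{eq:weak} it holds at $t=0$. Suppose it holds at a time $t_1$, and that the asserted error bound holds up to $t_1$. If $\T=\Z$, all times are rounded to $\alpha\Z$.

Extend the function in \eqref{eq:ind} from $B(z_0,r_1)$ to the whole space, with the same Lipschitz constant. Let $x_\alpha^{z_0}$ be the solution for $t\ge t_1$ with the corresponding data. It is global by Theorem \ref{thm:lip}. By \eqref{eq:local}, there is $t_*\in(0,r_1/4)$, independent of $\alpha$, $z_0$ and $t_1$, such that
\[
|x_\alpha-x_\alpha^{z_0}|+\Lip(x_\alpha-x_\alpha^{z_0})\le Ce^{-r_1/(C\alpha)}\quad\text{on }B(z_0,r_1/2)\times[t_1,t_1+2t_*],
\]
as long as $x_\alpha$ exists. Splitting long chords into pieces of length about $r_1/4$, we deduce that
\[
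x_\alpha(z+h,t)-x_\alpha(z,t)\le\max_{p\in\cP'}p\cdot h+C\delta|h| .
\]
For small $\delta$ the solution thus stays in the interior of $\cK$, and it exists up to time $t_1+2t_*$. Apply Theorem \ref{thm:rate} to $x_\alpha^{z_0}$, and use the finite speed of propagation for \eqref{eq:HJ}, decreasing $t_*$ if necessary. We find that $\sup|x_\alpha-X|$ increases by at most $C\sqrt\alpha\log(1/\alpha)$ on this interval.

It remains to recover \eqref{eq:ind} at $t_2=t_1+t_*$. Let $p=p(z_0,t_2)$ and $z_1\in B(z_0,2r_1)$. By \eqref{eq:weak}, the function $X-p\cdot z-W(p)t$ is $C\delta_2$-Lipschitz within distance $t_*$ of $(z_1,t_2)$. Let $\vartheta$ be given by Lemma \ref{lem:flat} for $\theta=\delta/4$, and choose $\delta_2$ with $C\delta_2<\vartheta$. For small $\alpha$, the lemma applies to $x_\alpha^{z_1}$ at $(z_1,t_2)$, after rescaling, with $N=t_*/\alpha$. So the chords of $x_\alpha(\cdot,t_2)-p\cdot z$ that start in $B(z_0,2r_1)$ and have length at most $t_*/2$ have slope at most $\delta/2$. Joining such chords gives \eqref{eq:ind} at $t_2$. After finitely many steps we reach $T$.

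Finally, let $X$ be differentiable at $P=(z,t)$, and choose the step with $t_1<t\le t_1+t_*$. Given $\theta>0$, apply Lemma \ref{lem:flat} to $x_\alpha^z$ at the two endpoints of the chord in \eqref{eq:grad}, with $p=\nabla X(P)$ and $N=r/\alpha$. Its hypothesis holds if first $r$ and then $\alpha$ is small enough. This proves \eqref{eq:grad}.
\end{proof}

\section{The Lagrangian and Eulerian traffic models}\label{sec:traffic}

We now check the assumptions for \eqref{eq:Lagr} and \eqref{eq:Euler}. Let $\G=\T=\R$, and let $\cP$ be a compact interval in $(0,\infty)$. Let $\Phi$ have unit mass and be locally Lipschitz on $\R\setminus\{0\}$, with $|\Phi|+|\Phi'|\le Ce^{-\gamma_0|\zeta|}$. A jump at the origin is allowed. Denote the left-hand side of \eqref{eq:sine} by $S(\xi)$.

For the Lagrangian model, let $W\in C^2(\R)$ with $W'>0$ on $\cP$. Equation \eqref{eq:Lagrx} satisfies \eqref{eq:A} with $a[x]=-W'(\overline y(0))\,\Phi'$. An integration by parts gives
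\[
\operatorname{Re}\widehat A_p(\xi)=-W'(p)S(\xi).
\]

For the Eulerian model, let $V\in C^2(\R)$ with $V'(1/p)<0$ for $p\in\cP$. Assume also that $\Phi'$ is locally Lipschitz on $\R\setminus\{0\}$, with $|\Phi''|\le Ce^{-\gamma_0|\zeta|}$. Consider
\begin{equation}\label{eq:Eulerx}
\pt x(z,t)=V\Bigl(\int_\R\Phi\bigl(x(z+\zeta,t)-x(z,t)\bigr)\,d\zeta\Bigr).
\end{equation}
If $\rho$ is defined by $\rho(x(z,t),t)=1/\pz x(z,t)$, the integral equals $\overline\rho(x(z,t),t)$. Hence $\rho$ is the weak solution of \eqref{eq:Euler} with $\alpha=1$, which is unique \cite{CDKP}. Here $W(p)=V(1/p)$ and
\[
a[x](\zeta)=V'\bigl(\overline\rho(x(0))\bigr)\,\Phi'\bigl(x(\zeta)-x(0)\bigr).
\]
For $x\in\cK$ we have $x(\zeta)-x(0)\in\zeta\cP$. So \eqref{eq:A} holds when $3\gamma\le\gamma_0\min\cP$, and
\[
\operatorname{Re}\widehat A_p(\xi)=p^{-1}V'(1/p)\,S(\xi/p).
\]
For both models, therefore, \eqref{eq:S} is equivalent to \eqref{eq:sine}.

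\begin{corollary}\label{cor:traffic}
Assume the above conditions and \eqref{eq:sine}, and let $1/\bar\rho$ be an interior point of $\cP$. There are $\delta_0,C>0$ such that the following holds. If $\|\rho_0-\bar\rho\|_{L^\infty}\le\delta\le\delta_0$, then the solution $\rho_\alpha$ of \eqref{eq:Euler} is global, and $\|\rho_\alpha-\bar\rho\|_{L^\infty}\le C\delta$. If $\rho$ is the entropy solution of \eqref{eq:LWR} with the same data, then for every bounded interval $I$ and every $t\ge0$,
\[
\Bigl|\int_I(\rho_\alpha-\rho)(x,t)\,dx\Bigr|\le C\delta\Bigl(\alpha+\sqrt{\alpha t}\,\log\bigl(2+t/\alpha\bigr)\Bigr).
\]
If $\rho V(\rho)$ is strictly concave, then $\rho_\alpha\to\rho$ in $L^1_{\mathrm{loc}}(\R\times[0,\infty))$. In that case strong convergence also holds on $[0,T]$ for large data, under the conditions of Theorem \ref{thm:large}. The same statements hold for the unfiltered spacing $y_\alpha$ in \eqref{eq:Lagr} and the entropy solution of $\pt y=\pz W(y)$.
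\end{corollary}

\begin{proof}
If $X$ is the viscosity solution of \eqref{eq:HJ}, then $\pz X$ is the entropy solution of $\pt y=\pz W(y)$ \cite{KR}. The function defined by $\rho(X(z,t),t)=1/\pz X(z,t)$ is the entropy solution of \eqref{eq:LWR} \cite{Wag}. The claims for $y_\alpha=\pz x_\alpha$ now follow from Theorems \ref{thm:lip}, \ref{thm:rate} and \ref{thm:large}, since $X$ is differentiable almost everywhere.

For the Eulerian model, $\rho_\alpha$ and $\rho$ are the derivatives of the inverses of $x_\alpha(\cdot,t)$ and $X(\cdot,t)$. These maps are uniformly bi-Lipschitz, so the error bound and \eqref{eq:grad} carry over to their inverses.
\end{proof}

\section{Examples}\label{sec:examples}

We close with three examples. The first shows what the theorems cover, and the other two show their limits.

\subsection{Stable models that are not monotone}

For the look-ahead kernel $\Phi(\zeta)=(1+k\zeta)e^{-\zeta}/(1+k)$, $\zeta>0$, one finds
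\[
S(\xi)=\frac{\xi^2\,(1+2k+\xi^2)}{(1+k)(1+\xi^2)^2}.
\]
So \eqref{eq:sine} holds for all $k>-1/2$. For $k>1$ the drivers give most weight to traffic some distance ahead, and for $k<0$ the kernel changes sign. One may also add any smooth, compactly supported, even function of zero mass.

On $\Z^n$, consider the scheme $\pt x=W(Dx)+\nu\Delta x$, where $W\in C^2(\R^n)$, $D$ is a centred difference gradient of any order, and $\Delta$ is the usual discrete Laplacian. Then $\operatorname{Re}\widehat A_p=-4\nu\sum_j\sin^2(\xi_j/2)$, so \eqref{eq:S} holds for every $\nu>0$. It also holds for the forward Euler version with a small enough time step. If $D$ is the fourth-order difference, the scheme is not monotone for any $\nu$, unless $W$ is constant.

\subsection{The rate}

Take $W(y)=y$ and $\Phi(\zeta)=e^{-\zeta}$, $\zeta>0$, in \eqref{eq:Lagrx}, and let $X_0(z)=\bar pz+\delta|z|$. Then $\Gamma_t$ is a compound Poisson distribution with mean $t$ and variance $2t$. By the central limit theorem, the error at $z=-t$ is of exact order $\delta\sqrt{\alpha t}$ as $t/\alpha\to\infty$. Theorem \ref{thm:rate} is thus optimal up to the logarithm.

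\subsection{A strong shock that violates the entropy condition}

Let $\Phi(\zeta)=\frac35e^{-\zeta}$ for $\zeta>0$ and $\Phi(\zeta)=\frac25e^{\zeta}$ for $\zeta<0$. Then $S(\xi)=\xi^2/(5+5\xi^2)$, so \eqref{eq:sine} holds. Moreover
\[
\int_\R\Phi(\zeta)e^{\beta\zeta}\,d\zeta=\frac{1+\beta/5}{1-\beta^2},\qquad|\beta|<1 .
\]
Let $Y(z)=2+\tanh(z/5)$, and let $\overline Y$ be its average with $\alpha=1$. Both functions increase from $1$ to $3$ with positive derivative. Define $W$ on $(1,3)$ by $W(\overline Y)=Y$.

Near $z=\mp\infty$, both $Y$ and $\overline Y$ are $C^2$ functions of $e^{\pm2z/5}$, up to the value zero, because $\Phi(\zeta)e^{4|\zeta|/5}$ is integrable. Hence $W\in C^2([1,3])$ and $W'>0$. The formula above with $\beta=\pm2/5$ gives
\[
W(1)=1,\qquad W(3)=3,\qquad W'(1)=\tfrac79,\qquad W'(3)=\tfrac{21}{23}.
\]
Extend $W$ to $\R$ with $W'>0$. Then every constant state of \eqref{eq:Lagr} is linearly stable.

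By construction, $y_\alpha(z,t)=Y((z+t)/\alpha)$ solves \eqref{eq:Lagr}. As $\alpha\to0$ it converges to a jump from $1$ to $3$. The graph of $W$ lies below its chord near $1$ and above it near $3$. The jump therefore violates Ole\u{\i}nik's entropy condition. It is an undercompressive shock, of the kind known from diffusive-dispersive limits \cite{JMS}. So Theorem \ref{thm:rate} is false without a restriction on the size of the data.

\end{document}
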